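\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\iv{^{-1}}
\newcommand\ld{\backslash}
\newcommand\rd{/}
\newcommand\LL{\mathcal{L}}
\newcommand\RR{\mathcal{R}}
\newcommand\LCC{\mathit{LCC}}
\newcommand\RCC{\mathit{RCC}}
\newcommand\sbl[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Squares and Cubes in Conjugacy Closed Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kinyon, Kunen, and Phillips proved that in a power-associative conjugacy
closed loop a square and a cube generate a group, and that a finite loop of
this kind is associative when its order is prime to $6$. We derive this from
the defining equations by a short argument, whose main step is to expand the
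associator $(xy,xy,xy)$. The argument also gives the later theorem of Kinyon
and Kunen that twelfth powers are nuclear.
\end{abstract}


\section{Introduction}
\label{sec-intro}

Conjugacy closed loops were introduced by So\u{\i}kis \cite{SO} and, separately,
by Goodaire and Robinson \cite{GRA}. They can be defined by two equations:

\begin{definition}
A loop $Q$ is \emph{conjugacy closed}, or a \emph{CC-loop}, iff it satisfies
\[
\LCC:\ x\cdot yz = ((xy)\rd x)\cdot xz \qquad\qquad
\RCC:\ zy\cdot x = zx\cdot (x\ld (yx)) \ .
\]
\end{definition}

The labels are those of \cite{KK}; in \cite{KKP} they are interchanged.
Write $\sbl{S}$ for the subloop generated by $S$. An element $x$ is
\textit{power-associative} if $\sbl{x}$ is a group, and a loop is
power-associative if all its elements are. A loop is \textit{diassociative} if
any two elements generate a group. The diassociative CC-loops are the
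\textit{extra loops} \cite{GRB}.

Our subject is the main theorem of Kinyon, Kunen, and Phillips \cite{KKP}:
\textit{if $Q$ is a power-associative CC-loop, then $\sbl{b^2,c^3}$ and
$\sbl{b,c^6}$ are groups for all $b,c\in Q$; and if, moreover, $Q$ is finite of
order prime to $6$, then $Q$ is a group.} We prove this as
Theorem \ref{thm-main} and Corollary \ref{cor-finite}.

The original proof has two stages. Cubes are shown to have the weak inverse
property (WIP), and a WIP element is shown to generate a group together with any
square. Both stages are chains of identities among multiplication, division,
and inversion maps (\cite{KKP}, \S\S6--7), and both rest on Kunen's formulas
\cite{KUNC} for multiplication by powers. The finite case then uses a Lagrange
theorem and Fenyves' theorem \cite{FEN} on squares in extra loops.
Kinyon and Kunen \cite{KK} later redid the second stage with associators, while
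quoting the first from \cite{KKP}. Theirs is the closest earlier proof known to
us. By a further study of Moufang and extra elements, they also showed that
twelfth powers lie in the nucleus.

Here both stages are replaced by one polarization. Suppose for a moment that
the associator $(x,y,z)$ is symmetric and additive in each argument. If
$(x,x,x)$ vanishes identically, then $3(x,x,y)+3(x,y,y)=0$, and substituting
$x^2$ for $x$ gives $6(x,x,y)=0$. This accounts for the primes $2$ and $3$.
Treating associators as trilinear forms is familiar in nilpotency class two;
see Cs\"org\H{o} and Dr\'apal \cite{CD}. In a general CC-loop, additivity holds
only up to an action of the loop on its associators. However, $(x,x,x)=0$
forces $x$ to act trivially on $(x,x,y)$, and this is enough for the same
calculation to go through (Lemma \ref{lemma-six}).

Sections \ref{sec-back}--\ref{sec-assoc} set up the associator calculus. This
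material is essentially known, and is credited where it appears. We prove all
of it, including Basarab's theorem, so that the only outside facts used are that
the nucleus and the autotopisms of any loop form groups (see \cite{BR}).
Section \ref{sec-pow} proves the main theorem. The theorem on twelfth powers,
and the results of \cite{KKP} on the orders of extra loops and of their
associators, then take a few lines each. Section \ref{sec-wip} is not needed
for the main theorem; it recovers the two stages of the original proof.


\section{Background}
\label{sec-back}

From now on, $Q$ is a CC-loop. Maps are written to the right of their
arguments. Let $yL_x = xy$, $yR_x = yx$, and $T_x = R_xL_x\iv$. Thus
\[
yx = x\cdot yT_x \ , \qquad xy = yT_x\iv\cdot x \ ,
\]
and $T_x$ fixes both $1$ and $x$.

\begin{definition}
The \emph{associator} $(x,y,z)$ is given by $xy\cdot z = (x\cdot yz)(x,y,z)$.
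The \emph{nucleus} $N$ consists of those $a$ for which
$(a,x,y)=(x,a,y)=(x,y,a)=1$ for all $x,y$.
\end{definition}

The next lemma restates the axioms, as in \cite{KK}, \S2. Its last assertion is
from \cite{GRA}.

\begin{lemma}
\label{lemma-swap}
$(x,y,z) = (yT_x\iv,x,z) = (x,z,yT_z)$. Hence $a\in N$ as soon as one of
$(a,x,y)$, $(x,a,y)$, $(x,y,a)$ is identically $1$.
\end{lemma}

\begin{proof}
For $u = yT_x\iv$ we have $ux\cdot z = xy\cdot z$, and $u\cdot xz = x\cdot yz$
by $\LCC$. For $v = yT_z$ we have $x\cdot zv = x\cdot yz$, and
$xz\cdot v = xy\cdot z$ by $\RCC$. The last assertion follows because $T_a$ is
a permutation.
\end{proof}

An \textit{autotopism} is a triple $(\alpha,\beta,\gamma)$ of permutations of
$Q$ with $u\alpha\cdot v\beta = (uv)\gamma$ for all $u,v$. The axioms say that
\[
\LL_x = (T_x\iv, L_x, L_x) \qquad\text{and}\qquad \RR_x = (R_x, T_x, R_x)
\]
are autotopisms. We need two standard observations.

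\begin{lemma}
\label{lemma-atop}
Let $(\alpha,\beta,\gamma)$ be an autotopism.
\begin{itemize}
\item[1.] If $\beta=\gamma$ and $1\gamma = 1$, then $\gamma$ is an automorphism.
\item[2.] If $(\alpha',\beta',\gamma)$ is also an autotopism, then
$\beta' = \beta L_a$ for some $a\in N$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), take $v=1$ to see that $\alpha=\gamma$.
For (2), let $\sigma=\alpha\iv\alpha'$, $\tau=\beta\iv\beta'$, and $a = 1\tau$.
Then $u\sigma\cdot v\tau = uv$. Taking $v=1$ gives $\sigma = R_a\iv$, so
$u\cdot v\tau = ua\cdot v$. Now $u=1$ gives $\tau = L_a$. Thus
$u\cdot av = ua\cdot v$, and $a\in N$ by Lemma \ref{lemma-swap}.
\end{proof}


\section{The Quotient $Q/N$}
\label{sec-nuc}

Normality of $N$ is due to Goodaire and Robinson \cite{GRA}, and the description
of the quotient to Basarab \cite{BAS}; see also \cite{DR,KKP}. Like Basarab, we
compare autotopisms which agree in one component. The pair chosen here gives
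both facts together, without the use of isotopes.

\begin{theorem}
\label{thm-bas}
$N$ is normal in $Q$, and $Q/N$ is an abelian group.
\end{theorem}

\begin{proof}
By $\LCC$, $x\cdot wy = ((xw)\rd x)\cdot xy$ for all $w$; that is,
$R_yL_x = L_xR_x\iv R_{xy}$. So the autotopisms
\[
\RR_y\LL_x \qquad\text{and}\qquad \LL_x\RR_x\iv\RR_{xy}
\]
have the same third component. Their second components, $T_yL_x$ and
$L_xT_x\iv T_{xy}$, send $1$ to $x$ and to $xT_{xy}$, respectively. By
Lemma \ref{lemma-atop}(2), $xT_{xy}\in Nx$. Since $y$ is arbitrary, each $T_u$
maps each coset $Nx$ into itself. These cosets partition $Q$, so
\begin{equation}
\label{eq-T}
xT_u,\ xT_u\iv \in Nx \qquad\text{for all } x,u\in Q \ .
\end{equation}
In particular $NT_u = N$, which says that $Nu = uN$. Hence
$Nx\cdot Ny = N(xy)$, and $x\mapsto Nx$ is a homomorphism onto the set of
cosets. By (\ref{eq-T}), the equation $xy = y\cdot xT_y$ and $\LCC$ become,
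modulo $N$,
\[
xy\equiv yx \qquad\text{and}\qquad x\cdot yz\equiv y\cdot xz \ .
\]
Then $x\cdot zy\equiv y\cdot xz\equiv xz\cdot y$. The image inherits an identity
and inverses from $Q$, so it is an abelian group.
\end{proof}


\section{Associators}
\label{sec-assoc}

We begin with the basic properties found in \cite{KKP}, \S4.

\begin{lemma}
\label{lemma-sym}
The associator is symmetric in its three arguments, depends only on their
cosets modulo $N$, and lies in the center $Z(N)$ of the group $N$.
\end{lemma}

\begin{proof}
Let $t=(x,y,z)$, so that $t\in N$ by Theorem \ref{thm-bas}, and let $a\in N$.
Replacing $x$ by $ax$ multiplies both $xy\cdot z$ and $x\cdot yz$ on the left by
$a$, so $t$ depends on $x$ only modulo $N$. Lemma \ref{lemma-swap} and
(\ref{eq-T}) now give $(x,y,z) = (y,x,z)$. So the second argument also matters
only modulo $N$, and Lemma \ref{lemma-swap} gives
$(x,z,y) = (x,yT_z\iv,z) = (x,y,z)$. This proves the first two claims.
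In particular $(x,y,za)=t$, whence
\[
(x\cdot yz)\cdot ta = xy\cdot za = (x(y\cdot za))\,t = (x\cdot yz)\cdot at \ ,
\]
and $ta=at$.
\end{proof}

For $a,b\in N$, the rule $au = u\cdot aT_u$ lets us move nuclear factors to the
right one step at a time:
\[
ab\cdot u = u\,(aT_u\cdot bT_u) \ , \qquad a\cdot uv = uv\cdot aT_uT_v \ .
\]
So $T_u$ restricts to an automorphism of $N$, and $T_{uv} = T_uT_v$ on $N$.
These automorphisms preserve $Z(N)$, and fix it pointwise when $u\in N$.
Thus the abelian group $Q/N$ acts on $Z(N)$. In particular, the $T_u$ commute
with each other on $Z(N)$.

\textit{In calculations within $Z(N)$ we now use additive notation}, so that
$(x,y,z)=0$ means $xy\cdot z = x\cdot yz$. For $m\in Z(N)$, put
$m\Delta_u = mT_u - m$. The following two rules are in \cite{KK}, \S2.
By symmetry, they apply to each of the three arguments.

\begin{lemma}
\label{lemma-rules}
For all $x,y,z,u\in Q$:
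\begin{align}
(xu,y,z) &= (x,y,z)T_u + (u,y,z) \ , \label{eq-prod}\\
(x,y,z)\Delta_u &= (u,y,z)\Delta_x \ . \label{eq-exch}
\end{align}
Also, $\{w : (w,y,z)=0\}$ is a subloop.
\end{lemma}

\begin{proof}
Lemma \ref{lemma-atop}(1), applied to $\LL_z\LL_y\LL_{yz}\iv$, shows that
$\varphi = L_zL_yL_{yz}\iv$ is an automorphism. Explicitly,
\[
w\varphi = (yz)\ld(y\cdot zw) = w\,(w,y,z)\iv \ .
\]
The set in question is the set of fixed points of $\varphi$, so it is a
subloop. With $s=(x,y,z)$ and $t=(u,y,z)$, we have
\[
xu\cdot(xu,y,z)\iv = x\varphi\cdot u\varphi = xs\iv\cdot ut\iv
= xu\cdot (sT_u)\iv t\iv \ ,
\]
which is (\ref{eq-prod}). For (\ref{eq-exch}), expand both sides of
$(xu,y,z) = (ux,y,z)$ by (\ref{eq-prod}).
\end{proof}

The next argument is that of \cite{KKP}, \S5, where it is traced to Bruck and
Paige \cite{BP}.

\begin{corollary}
\label{cor-test}
If $b,c$ are power-associative and $(b,b,c) = (b,c,c) = 0$, then $\sbl{b,c}$ is
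a group.
\end{corollary}

\begin{proof}
Every associator with arguments in $\{b,c\}$ vanishes. By the last part of
Lemma \ref{lemma-rules}, we may enlarge the range of each argument in turn to
$\sbl{b,c}$.
\end{proof}

\begin{lemma}
\label{lemma-powers}
If $x$ is power-associative, then for all $y,z\in Q$ and $n\ge 1$:
\begin{itemize}
\item[1.] $T_x$ fixes $(x,x,y)$.
\item[2.] $(x^n,x^n,y) = n^2(x,x,y)$.
\item[3.] $(x^n,y,z) = n(x,y,z) + \binom{n}{2}(x,x,z)\Delta_y$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{eq-exch}), $(x,x,y)\Delta_x = (x,x,x)\Delta_y = 0$, proving part 1.
Induction on $n$, using (\ref{eq-prod}), gives
\[
(x^n,y,z) = \sum_{k=0}^{n-1} (x,y,z)T_x^k \ .
\]
For part 2, use this in two arguments and apply part 1. For part 3, let
$d = (x,y,z)\Delta_x = (x,x,z)\Delta_y$. By part 1, and since $T_x$ commutes
with $\Delta_y$, we have $dT_x=d$. So $(x,y,z)T_x^k = (x,y,z) + kd$; now sum
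over $k$.
\end{proof}


\section{Power-Associative CC-loops}
\label{sec-pow}

In this section, every element of $Q$ is assumed to be power-associative.

\begin{lemma}
\label{lemma-six}
$6(x,x,y) = 0$ and $3(x,x,y) = 3(x,y,y)$.
\end{lemma}

\begin{proof}
Let $p = (x,x,y)$ and $q = (x,y,y)$. By Lemma \ref{lemma-powers}(1), $pT_x = p$
and $qT_y = q$. Expand each argument of $(xy,xy,xy)$ by (\ref{eq-prod}). The
terms in $(x,x,x)$ and $(y,y,y)$ vanish, leaving
\[
0 = (xy,xy,xy) = 3pT_y^2 + 3qT_y = (3p+3q)T_y^2 \ .
\]
Thus $3q = -3p$, and in particular $T_x$ fixes $3q$. The same identity, with
$x^2$ in place of $x$, gives
\[
0 = 3(x^2,x^2,y) + 3(x^2,y,y) = 12p + 3qT_x + 3q = 12p - 6p \ .
\]
So $6p=0$, and $3q = -3p = 3p$.
\end{proof}

\begin{theorem}[\cite{KKP}]
\label{thm-main}
In a power-associative CC-loop, $\sbl{b^2,c^3}$ and $\sbl{b,c^6}$ are groups
for all $b,c$.
\end{theorem}

\begin{proof}
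With $p,q$ as above, Lemma \ref{lemma-powers} gives
$(x,x,y^3) = 3p + 3q\Delta_x$ and $(x,y^3,y^3) = 9q$. Since $3q=3p$ is fixed by
$T_x$, and $6q=0$, we obtain
\begin{equation}
\label{eq-cube}
(x,x,y^3) = (x,y^3,y^3) = 3(x,x,y) = 3(x,y,y) \ .
\end{equation}
For $x=b^2$ and $y=c$, the common value is $3(b^2,b^2,c) = 12(b,b,c) = 0$.
For $x=b$ and $y=c^2$, it is $3(b,c^2,c^2) = 12(b,c,c) = 0$. In both cases,
$\sbl{x,y^3}$ is a group by Corollary \ref{cor-test}.
\end{proof}

One more polarization handles arbitrary associators. The statement about
$x^{12}$ below is the theorem of Kinyon and Kunen \cite{KK}.

\begin{theorem}
\label{thm-twelve}
In a power-associative CC-loop, $12(x,y,z) = 0$ and $x^{12}\in N$ for all
$x,y,z$.
\end{theorem}

\begin{proof}
By (\ref{eq-prod}),
\begin{equation}
\label{eq-polar}
(xy,xy,z) = (x,x,z)T_y^2 + 2(x,y,z)T_y + (y,y,z) \ .
\end{equation}
Multiply by $6$ and apply Lemma \ref{lemma-six} to get $12(x,y,z)=0$. Then, by
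Lemma \ref{lemma-powers}(3),
$(x^{12},y,z) = 12(x,y,z) + 66(x,x,z)\Delta_y = 0$.
\end{proof}

\begin{corollary}[\cite{KKP}]
\label{cor-finite}
A power-associative CC-loop is a group if it is finite of order prime to $6$,
or if each of its elements is a sixth power.
\end{corollary}

\begin{proof}
In the first case, the order of an associator divides both $12$ and $|N|$, and
$|N|$ divides $|Q|$; so all associators are trivial. In the second case, every
element is a $36^{\mathrm{th}}$ power, and hence lies in $N$.
\end{proof}

\begin{corollary}[\cite{KKP}]
\label{cor-extra}
If $Q$ is an extra loop, then $2(x,y,z)=0$ for all $x,y,z$. If $Q$ is also
finite and not a group, then $|Q|$ is a multiple of $16$.
\end{corollary}

\begin{proof}
By diassociativity, associators with a repeated argument vanish. So
$2(x,y,z)=0$ by (\ref{eq-polar}), and then $(x^2,y,z)=0$ by
Lemma \ref{lemma-powers}(3). Thus $Q/N$ is an elementary abelian $2$-group.
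Let $Q$ be finite and not a group. Some associator has order $2$, so $|N|$ is
even. If $Q/N$ were generated by two cosets $Nb$ and $Nc$, then every coset
would meet the group $\sbl{b,c}$, and all associators would vanish by
Lemma \ref{lemma-sym}. Hence $8$ divides $|Q/N|$.
\end{proof}


\section{WIP Elements}
\label{sec-wip}

Here $Q$ is again an arbitrary CC-loop. We deduce the theorems of \cite{KKP}
which the proof above bypassed.

\begin{definition}
Let $x^\rho = x\ld 1$ and $E_x = R_xR_{x^\rho}$. An element $c$ is \emph{WIP}
iff $c\cdot(xc)^\rho = x^\rho$ for all $x$.
\end{definition}

Criteria similar to the following appear in \cite{KK}, \S3.

\begin{lemma}
\label{lemma-wip}
A power-associative element $c$ is WIP iff $(x,x,c)+(x,c,c)=0$ for all $x$.
\end{lemma}

\begin{proof}
Let $w = (xc)^\rho$, so that $xc\cdot w = 1$. Then $cw = x^\rho$ iff
$x\cdot cw = 1$ iff $(x,c,w) = 0$. Since $\sbl{w} = \sbl{xc}$, this is
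equivalent to $(x,c,xc)=0$ by Lemma \ref{lemma-rules}. Finally,
$(x,c,xc) = [(x,x,c)+(x,c,c)]T_c$ by (\ref{eq-prod}) and
Lemma \ref{lemma-powers}(1).
\end{proof}

\begin{theorem}[\cite{KKP}]
If $b,c$ are power-associative elements of a CC-loop and $c$ is WIP, then
$\sbl{b^2,c}$ and $\sbl{b,c^2}$ are groups.
\end{theorem}

\begin{proof}
Let $p=(b,b,c)$ and $q=(b,c,c)$. Lemma \ref{lemma-wip} with $x=b$ gives $q=-p$,
so by Lemma \ref{lemma-powers}(1), both $T_b$ and $T_c$ fix $p$ and $q$. Hence
\[
(b^2,b^2,c) = 4p, \quad (b^2,c,c) = -2p, \quad
(b,b,c^2) = 2p, \quad (b,c^2,c^2) = -4p \ .
\]
Lemma \ref{lemma-wip} with $x=b^2$ now gives $2p=0$, and
Corollary \ref{cor-test} applies.
\end{proof}

\begin{theorem}[\cite{KKP}]
In a power-associative CC-loop, all cubes are WIP, and each $E_x^6$ is the
identity map.
\end{theorem}

\begin{proof}
By (\ref{eq-cube}) and Lemma \ref{lemma-six},
$(x,x,y^3)+(x,y^3,y^3) = 6(x,x,y) = 0$, so $y^3$ is WIP.
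Next, $yE_x = yx\cdot x\iv = ye$, where $e = (y,x,x\iv)$. Expanding
$(y,x,xx\iv)=0$ by (\ref{eq-prod}) and using Lemma \ref{lemma-powers}(1), we get
$e = -(x,x,y)$, so the order of $e$ divides $6$. Since $e$ depends on $y$ only
modulo $N$, we have $yE_x^6 = ye^6 = y$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BAS} A. S. Basarab,
A class of LK-loops (Russian),
\textit{Mat. Issled.} 120 (1991) 3--7.

\bibitem{BR} R. H. Bruck,
\textit{A Survey of Binary Systems}, Springer-Verlag, 1971.

\bibitem{BP} R. H. Bruck and L. J. Paige,
Loops whose inner mappings are automorphisms,
\textit{Ann. of Math.} (2) 63 (1956) 308--323.

\bibitem{CD} P. Cs\"org\H{o} and A. Dr\'apal,
Left conjugacy closed loops of nilpotency class two,
\textit{Results Math.} 47 (2005) 242--265.

\bibitem{DR} A. Dr\'apal,
Conjugacy closed loops and their multiplication groups,
\textit{J. Algebra} 272 (2004) 838--850.

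\bibitem{FEN} F. Fenyves,
Extra loops II,
\textit{Publ. Math. Debrecen} 16 (1969) 187--192.

\bibitem{GRA} E. G. Goodaire and D. A. Robinson,
A class of loops which are isomorphic to all loop isotopes,
\textit{Canadian J. Math.} 34 (1982) 662--672.

\bibitem{GRB} E. G. Goodaire and D. A. Robinson,
Some special conjugacy closed loops,
\textit{Canadian Math. Bull.} 33 (1990) 73--78.

\bibitem{KK} M. K. Kinyon and K. Kunen,
Power-associative, conjugacy closed loops,
\textit{J. Algebra} 304 (2006) 679--711; arXiv:math/0507278.

\bibitem{KKP} M. K. Kinyon, K. Kunen, and J. D. Phillips,
Diassociativity in conjugacy closed loops,
\textit{Comm. Algebra} 32 (2004) 767--786; arXiv:math/0209279.
Section numbers refer to the preprint of September 2002.

\bibitem{KUNC} K. Kunen,
The structure of conjugacy closed loops,
\textit{Trans. Amer. Math. Soc.} 352 (2000) 2889--2911.

\bibitem{SO} L. R. So\u{\i}kis,
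On special loops (Russian), in
\textit{Voprosy Teorii Kvazigrupp i Lup} (V. D. Belousov, ed.),
Akad. Nauk Moldav. SSR, Kishinev, 1970, pp.~122--131.

\end{thebibliography}
\end{document}
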